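\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cc}{\mathbb C}
\newcommand{\cb}{\mathcal B}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Compactness Characterization of
Beurling--Ahlfors Commutators on Weighted Morrey Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 42B20;
Secondary 42B35, 47B47, 30C62.}
\footnotetext{\emph{Key words and phrases}: commutator, compact operator, CMO,
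weighted Morrey space, Beurling--Ahlfors transform.}}

\vspace{-1.4cm}

\begin{center}
\begin{minipage}{13cm}
\noindent{\bf Abstract:} Let $1<p<\infty$, $0<\kappa<1$, and let $w$ be an $A_p$
weight in the plane. Tao, Yang and Yang proved that the Beurling--Ahlfors
commutator with a real symbol $b$ is compact on the weighted Morrey space
$L^{p,\kappa}_w(\cc)$ exactly when $b\in\CMO(\cc)$. This article gives a short proof,
valid also for complex symbols. Necessity follows from the weak convergence of three
explicit test functions in a Lebesgue space that embeds in $L^{p,\kappa}_w(\cc)$.
Sufficiency reduces to size estimates for the kernel. The boundedness
characterization and the application to the Beltrami equation are recovered as well.
\end{minipage}
\end{center}

\section{Introduction and statement of main results}\label{s1}

Let $\cb$ be the Beurling--Ahlfors transform, that is, the principal value operator on
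$\cc$ with kernel $K(z,u):=-\frac1\pi(z-u)^{-2}$. Its commutator with a function
$b\in L^1_{\rm loc}(\cc)$ is
\begin{equation}\label{e-comm}
[b,\cb]f(z):=b(z)\cb f(z)-\cb(bf)(z)
=\mathrm{p.\,v.}\int_\cc[b(z)-b(u)]K(z,u)f(u)\,du,
\end{equation}
where $du$ is area measure. The behaviour of this operator is governed by the mean
oscillations
$$\co(b;Q):=\av{|b-\av bQ|}{Q},\qquad\text{where }\av fQ:=\frac1{|Q|}\int_Qf(u)\,du,$$
over squares $Q$. The space $\BMO(\cc)$ is given by the seminorm
$\|b\|_{\BMO}:=\sup_Q\co(b;Q)$, and $\CMO(\cc)$ is the closure of $C_c^\infty(\cc)$
for this seminorm.

On Lebesgue spaces, bounded commutators of singular integrals were linked to $\BMO$ by
Coifman, Rochberg and Weiss \cite{CRW}, and compact ones to $\CMO$ by Uchiyama
\cite{U}. Morrey space versions are due to Di Fazio and Ragusa \cite{DR} and to Chen,
Ding and Wang \cite{CDW}. Iwaniec \cite{I} used the compactness of $[b,\cb]$ to solve
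Beltrami equations in $L^p(\cc)$, and Clop and Cruz \cite{CC} did so with weights.

The weighted Morrey case was settled by Tao, Yang and Yang \cite{TYY}. Related
characterizations were later obtained on spaces of homogeneous type \cite{GLPV}, for
Cauchy-type integrals \cite{GVWX} and on ball Banach function spaces \cite{TYYZ}. See
also \cite{La} for sufficiency by extrapolation on another scale of weighted Morrey
spaces, and \cite{HOS} for complex symbols on weighted Lebesgue spaces. Our purpose is
to give a much shorter proof of the compactness theorem of \cite{TYY}. Two definitions
are needed to state it.

\begin{defn}
Let $p\in(1,\infty)$. An almost everywhere positive $w\in L^1_{\rm loc}(\cc)$ belongs
to $A_p(\cc)$ if $\sup_Q\av wQ\av{w^{1-p'}}Q^{p-1}<\infty$. We write
$w(E):=\int_Ew(u)\,du$.
\end{defn}

Such a weight is doubling and reverse doubling (see \cite[Chapter 7]{D}): there is
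$\sigma>0$ such that
\begin{equation}\label{e-doub}
t^{\sigma}w(Q)\ls w(tQ)\ls t^{2p}w(Q)\qquad\text{for all squares $Q$ and all }t\ge1.
\end{equation}
In particular, $w(\cc)=\infty$.

\begin{defn}
Let $p\in(1,\infty)$, $\kappa\in(0,1)$ and $w\in A_p(\cc)$. The \emph{weighted Morrey
space} $X:=L^{p,\kappa}_w(\cc)$ is the Banach space of measurable functions $f$ with
$$\|f\|_X:=\sup_Q\left[\frac1{w(Q)^\kappa}\int_Q|f(u)|^pw(u)\,du\right]^{1/p}<\infty.$$
The norm of an operator $S:X\to X$ is denoted by $\|S\|$.
\end{defn}

Like \cite{TYY}, we start from the upper bounds of Komori and Shirai
\cite[Theorems 3.2--3.4]{KS}:
\begin{equation}\label{e-KS}
\|\cm f\|_X\ls\|f\|_X\qquad\text{and}\qquad\|[b,\cb]\|\ls\|b\|_{\BMO},
\end{equation}
where $\cm$ is the Hardy--Littlewood maximal operator. They also showed that
Calder\'on--Zygmund operators are bounded on $X$; we use this only in Section
\ref{s4}. The second bound in \eqref{e-KS} is part (i) of the first theorem.

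\begin{thm}\label{t-bdd}
Let $p\in(1,\infty)$, $\kappa\in(0,1)$, $w\in A_p(\cc)$, and let $b:\cc\to\cc$ be
locally integrable.
\begin{enumerate}
\item[\rm(i)] The condition $b\in\BMO(\cc)$ is sufficient for $[b,\cb]$ to be bounded
on $L^{p,\kappa}_w(\cc)$.
\item[\rm(ii)] It is also necessary, and $\|b\|_{\BMO}\ls\|[b,\cb]\|$.
\end{enumerate}
\end{thm}

The main theorem is the following.

\begin{thm}\label{t-cpt}
Let $p\in(1,\infty)$, $\kappa\in(0,1)$, $w\in A_p(\cc)$, and let $b:\cc\to\cc$ belong
to $\BMO(\cc)$.
\begin{enumerate}
\item[\rm(i)] The condition $b\in\CMO(\cc)$ is sufficient for $[b,\cb]$ to be compact
on $L^{p,\kappa}_w(\cc)$.
\item[\rm(ii)] It is also necessary.
\end{enumerate}
\end{thm}

It has the following consequence, in which $|Df|:=|\partial f|+|\bar\partial f|$.

\begin{thm}\label{t-bel}
Let $p$, $\kappa$ and $w$ be as above, and let $b\in\CMO(\cc)$ be compactly supported
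with $\|b\|_{L^\infty}<1$. For every $g\in X$, the equation
\begin{equation}\label{e-bel}
\bar\partial f-b\,\partial f=g\qquad\text{almost everywhere in }\cc
\end{equation}
has a solution $f\in W^{1,1}_{\rm loc}(\cc)$ with $|Df|\in X$. Any two such solutions
differ by a constant, and $\||Df|\|_X\le C\|g\|_X$ with $C$ independent of $g$.
\end{thm}

These are Theorems 1.3--1.5 of \cite{TYY} with two hypotheses removed. There $b$ is
real-valued in both necessity statements, and $g$ also lies in some $L^r(\cc)$.

We now describe the sections and the origin of the ideas in each.

Section \ref{s2} bounds $\co(b;Q)$ by the action of $[b,\cb]$ on three test functions,
using the fact that $1/K$ is a quadratic polynomial. This device comes from
\cite{CRW,J}, and Duong, Li and Wick \cite{DLW} applied it to $\cb$ on weighted
Lebesgue spaces. Theorem \ref{t-bdd} follows at once.

Section \ref{s3} proves Theorem \ref{t-cpt}. In Subsection \ref{s3.1}, the commutator
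with a smooth symbol is written as a geometrically convergent series of operators with
continuous, compactly supported kernels. Approximating truncated kernels by kernels of
finite rank is a known method; see \cite{SS} for Morrey spaces and \cite{LLWW} for a
recent weighted example. Here it replaces the Fr\'echet--Kolmogorov criterion, the
maximal truncated transform and the kernel smoothness estimates of \cite{TYY}.

The main simplification is in Subsection \ref{s3.2}. The necessity proofs in
\cite{TYY,GLPV,TYYZ} construct functions adapted to $b$, estimate their images from
above and below, and separate these images by an analysis of the positions of the
squares. On Lebesgue spaces one can instead test on sequences that every compact
operator sends to zero; see \cite{CKYYZ} for a recent instance of this standard idea.
The obstacle on $X$ is that its dual does not consist of functions. We get around it by
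observing that the test functions stay bounded in the smaller space
$L^{p/(1-\kappa)}_w(\cc)$, where weak convergence is immediate. No medians,
John--Nirenberg inequality or estimates on annuli are then needed. We also include a
short proof of the required half of Uchiyama's description of $\CMO$, which \cite{TYY}
quotes. Thus \eqref{e-doub} and \eqref{e-KS} are the only results of harmonic analysis
assumed in the proofs of Theorems \ref{t-bdd} and \ref{t-cpt}.

Section \ref{s4} deduces Theorem \ref{t-bel}. Its Fredholm argument is that of Iwaniec
\cite{I}, as in \cite{CC,TYY}, and is included for completeness.

As to notation, squares are closed and have sides parallel to the axes. The square
$Q(c,r)$ has centre $c$ and side length $2r$; we call $r$ its \emph{radius} and put
$tQ(c,r):=Q(c,tr)$. The parameters $p,\kappa,w$ are fixed, and constants implied by
$\ls$ may depend on them. We set
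$$q:=\frac p{1-\kappa}\in(p,\infty),\qquad L^q_w:=L^q(\cc,w(u)\,du),$$
and use freely that $\co(b;Q)\le2\av{|b-a|}Q$ for every $a\in\cc$.

\section{Characterization of bounded commutators}\label{s2}

Apart from \eqref{e-KS}, the Morrey norm enters our estimates through two inequalities.

\begin{lem}\label{l-hold}
For every measurable $f$ and every square $Q$,
$$\|f\|_X\le\|f\|_{L^q_w}\qquad\text{and}\qquad\av{|f|}Q\ls w(Q)^{-1/q}\|f\|_X.$$
\end{lem}

\begin{proof}
Since $1-p/q=\kappa$, H\"older's inequality gives
$\int_Q|f|^pw\le\|f\|^p_{L^q_w}w(Q)^\kappa$, which is the first claim. H\"older's
inequality and the $A_p$ condition give
$\av{|f|}Q^p\ls w(Q)^{-1}\int_Q|f|^pw\le w(Q)^{\kappa-1}\|f\|_X^p$, which is the second.
\end{proof}

Given $Q=Q(c,r)$, let $\widetilde Q:=Q(c+3r,r)$, a square contained in
$4Q\setminus Q$. Put $\zeta(z):=(z-c)/r$ and
$$f_{Q,k}:=w(Q)^{-1/q}\,\zeta^k\chi_{\widetilde Q},\qquad k\in\{0,1,2\}.$$
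These functions do not depend on $b$. By \eqref{e-doub},
\begin{equation}\label{e-test}
|f_{Q,k}|\ls w(4Q)^{-1/q}\chi_{4Q},\qquad\text{and so}\qquad
\|f_{Q,k}\|_X\le\|f_{Q,k}\|_{L^q_w}\ls1.
\end{equation}

\begin{lem}\label{l-osc}
For every $b\in L^1_{\rm loc}(\cc)$ and every square $Q$,
$$\co(b;Q)\ls\sum_{k=0}^2\|[b,\cb]f_{Q,k}\|_X.$$
\end{lem}

\begin{proof}
Write $T:=[b,\cb]$. Since $-\frac\pi4[\zeta(z)-\zeta(u)]^2K(z,u)=1/|\widetilde Q|$, for
almost every $z\in Q$ we have
\begin{align*}
b(z)-\av b{\widetilde Q}
&=-\frac\pi4\int_{\widetilde Q}[b(z)-b(u)]K(z,u)[\zeta(z)-\zeta(u)]^2\,du\\
&=-\frac\pi4\,w(Q)^{1/q}
\left[\zeta(z)^2\,Tf_{Q,0}(z)-2\zeta(z)\,Tf_{Q,1}(z)+Tf_{Q,2}(z)\right].
\end{align*}
The integrals converge absolutely, as $Q$ and $\widetilde Q$ are a positive distance
apart. Average the absolute values over $Q$, where $|\zeta|\le\sqrt2$, and apply the
second inequality of Lemma \ref{l-hold}.
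\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bdd}]
Part (i) is in \eqref{e-KS}. Part (ii) follows from Lemma \ref{l-osc} and
\eqref{e-test}.
\end{proof}

\section{Characterization of compact commutators}\label{s3}

The two halves of Theorem \ref{t-cpt} are proved independently.

\subsection{Proof of Theorem \ref{t-cpt}(i)}\label{s3.1}

For a kernel $H$ on $\cc\times\cc$, write $S_Hf(z):=\int_\cc H(z,u)f(u)\,du$.

\begin{lem}\label{l-ker}
If $H$ is bounded and vanishes outside a product $P\times Q$ of squares, then
\begin{equation}\label{e-ker}
\|S_H\|\ls\|H\|_{L^\infty}\,|Q|\left[\frac{w(P)}{w(Q)}\right]^{1/q}.
\end{equation}
If $H$ is also continuous, then $S_H$ is compact on $X$.
\end{lem}

\begin{proof}
We have $|S_Hf|\le\|H\|_{L^\infty}|Q|\av{|f|}Q\,\chi_P$, so Lemma \ref{l-hold} gives
\eqref{e-ker}. A continuous $H$ is a uniform limit on $P\times Q$ of polynomials $H_n$
in the four real coordinates. The operators with kernels $H_n\chi_{P\times Q}$ have
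finite rank, and they converge to $S_H$ in norm by \eqref{e-ker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cpt}(i)]
Norm limits of compact operators are compact, so by \eqref{e-KS} we may assume that
$b\in C^\infty_c(\cc)$. In this proof constants may depend on $b$. Choose $P=Q(0,R)$
containing the support of $b$, with $R\ge4$. Let $\psi(t):=\max\{0,1-|\log_2t|\}$. This
function vanishes outside $[1/2,2]$, and $\sum_{j\in\mathbb Z}\psi(2^{-j}t)=1$ for
$t>0$. Hence the kernel in \eqref{e-comm} is the sum of the kernels
$$H_j(z,u):=[b(z)-b(u)]K(z,u)\,\psi(2^{-j}|z-u|),\qquad j\in\mathbb Z,$$
which we take to be zero on the diagonal. If $H_j(z,u)\ne0$, then
$2^{j-1}\le|z-u|\le2^{j+1}$ and at least one of $z,u$ lies in $P$. So $H_j$ is
continuous with compact support, and $S_{H_j}$ is compact by Lemma \ref{l-ker}.

For $j\le0$, the Lipschitz continuity of $b$ gives $|H_j|\ls2^{-j}$. Therefore
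$|S_{H_j}f|\ls2^j\cm f$, and $\|S_{H_j}\|\ls2^j$ by \eqref{e-KS}.

For $j\ge1$, we have $|H_j|\ls4^{-j}$. Since $R+2^{j+1}\le2^jR$, the kernel $H_j$
vanishes outside $(P\times2^jP)\cup(2^jP\times P)$. Split it into two pieces
accordingly. By \eqref{e-ker}, \eqref{e-doub} and $p/q=1-\kappa$,
$$\|S_{H_j}\|\ls\left[\frac{w(P)}{w(2^jP)}\right]^{1/q}
+4^{-j}\left[\frac{w(2^jP)}{w(P)}\right]^{1/q}\ls2^{-j\sigma/q}+4^{-j\kappa}.$$

Thus $\sum_jS_{H_j}$ converges in norm to a compact operator. The same bounds hold with
$|H_j|$ in place of $H_j$. So, for $f\in X$, the integral in \eqref{e-comm} converges
absolutely almost everywhere, and the sum of the series is $[b,\cb]$.
\end{proof}

\subsection{Proof of Theorem \ref{t-cpt}(ii)}\label{s3.2}

The next lemma is due to Uchiyama \cite{U}. We prove it by using Sarason's averaging
argument \cite{S} at both a small and a large scale.

\begin{lem}\label{l-cmo}
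Let $b\in\BMO(\cc)$. Suppose that $\co(b;Q(c_n,r_n))\to0$ for every sequence of squares
such that
\begin{equation}\label{e-deg}
r_n\to0,\qquad\text{or}\qquad r_n\to\infty,\qquad\text{or}\qquad
r_n\text{ is constant and }|c_n|\to\infty.
\end{equation}
Then $b\in\CMO(\cc)$.
\end{lem}

\begin{proof}
Put $m(s):=\sup_c\co(b;Q(c,s))$, which tends to $0$ as $s\to0$ and as $s\to\infty$. The
continuous function $b_r(z):=\av b{Q(z,r)}$ is an average of translates of $b$. Hence,
for a square $Q$ of radius $s$,
$$\co(b_r;Q)\le m(s)\qquad\text{and}\qquad\co(b-b_r;Q)\le2m(s).$$
Next, if $P$ has radius $r$ and $z\in P$, then $Q(z,r)\subset2P$, so the mean of
$|b-\av b{2P}|$ over $Q(z,r)$ is at most $4m(2r)$. Consequently,
$$|b_r-\av b{2P}|\le4m(2r)\ \text{ on }P\qquad\text{and}\qquad
\av{|b-b_r|}P\le8m(2r).$$
If $s\le r$, then $Q$ lies in one such $P$, and so $\co(b_r;Q)\ls m(2r)$. If $s>r$, then
$Q$ is covered by such squares of total area at most $4|Q|$, and so
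$\co(b-b_r;Q)\ls m(2r)$. Altogether,
$$\|b-b_r\|_{\BMO}\ls\sup_{s\le2r}m(s)\qquad\text{and}\qquad
\|b_r\|_{\BMO}\ls\sup_{s\ge r}m(s).$$
Thus $b_\varepsilon-b_R\to b$ in $\BMO(\cc)$ as $\varepsilon\to0$ and $R\to\infty$. For
fixed $\varepsilon<R$,
$$|b_\varepsilon(z)-b_R(z)|\le(R/\varepsilon)^2\,\co(b;Q(z,R))\to0
\qquad\text{as }|z|\to\infty.$$
So $b_\varepsilon-b_R$ is a uniform limit of functions in $C_c^\infty(\cc)$. It
therefore belongs to $\CMO(\cc)$, and so does $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cpt}(ii)]
Assume that $[b,\cb]$ is compact on $X$, and let $Q_n=Q(c_n,r_n)$ satisfy
\eqref{e-deg}. We claim that $f_{Q_n,k}\to0$ weakly in $L^q_w$ for each $k$.

The sequence is bounded in $L^q_w$, and bounded functions with compact support are
dense in the dual space $L^{q'}_w$. So it is enough to test against $g$ with
$|g|\le\chi_P$ for some square $P$. By \eqref{e-test},
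$$\left|\int_\cc f_{Q_n,k}\,g\,w\right|\ls\frac{w(P\cap4Q_n)}{w(4Q_n)^{1/q}}
\le\min\left\{w(4Q_n)^{1/q'},\ \frac{w(P)}{w(4Q_n)^{1/q}}\right\}.$$
Only those $n$ for which $4Q_n$ meets $P$ matter, and we restrict attention to them. If
$r_n\to0$, then $w(4Q_n)\to0$, because $w$ is integrable on $3P$. If $r_n\to\infty$,
then $8Q_n$ eventually contains any given square, so
$w(4Q_n)\gtrsim w(8Q_n)\to\infty$. In the third case of \eqref{e-deg} there are only
finitely many such $n$. The claim follows.

By Lemma \ref{l-hold}, $[b,\cb]$ is compact from $L^q_w$ to $X$. Compact operators map
weakly null sequences to norm null sequences, so Lemma \ref{l-osc} gives
$$\co(b;Q_n)\ls\sum_{k=0}^2\|[b,\cb]f_{Q_n,k}\|_X\to0.$$
Hence $b\in\CMO(\cc)$ by Lemma \ref{l-cmo}.
\end{proof}

\section{Application to the Beltrami equation}\label{s4}

Fix $s\in(1,p)$ with $w\in A_{p/s}(\cc)$; see \cite[Chapter 7]{D}. H\"older's
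inequality then gives $X\subset L^s_{\rm loc}(\cc)$. We use the following known facts.
\begin{enumerate}
\item[(a)] For $h\in L^s(\cc)$, we have $\bar\partial\cb h=\partial h$ as
distributions. On $L^s(\cc)$, the power $\cb^N$ equals the principal value convolution
$\cb_N$ with $\frac{(-1)^NN}{\pi}\bar z^{N-1}z^{-N-1}$, which is an isometry of
$L^2(\cc)$; see \cite[Chapter 4]{AIM}.
\item[(b)] A Calder\'on--Zygmund operator is bounded on $X$, with a bound depending only
on $p,\kappa,w$ and on bounds for its $L^2$ norm and its kernel constants; see
\cite[Theorem 3.3]{KS} and its proof. Applied to $N^{-2}\cb_N$, this gives
$\|\cb_N\|\ls N^2$.
\item[(c)] For $b$ as in Theorem \ref{t-bel}, the operator $I-b\cb$ is injective on the
unweighted space $L^s(\cc)$; see \cite{I}.
\end{enumerate}

\begin{lem}\label{l-pot}
Every $h\in X$ equals $\bar\partial f$ for some $f\in W^{1,1}_{\rm loc}(\cc)$ with
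$|Df|\in X$. Every such $f$ satisfies $\partial f=\cb h$.
\end{lem}

\begin{proof}
Let $P$ be a square. Lemma \ref{l-hold} and \eqref{e-doub} give
$\sum_{j\ge1}\av{|h|}{2^jP}<\infty$. Hence the integral defining
$\cb(h\chi_{\cc\setminus P})$ converges locally uniformly in the interior of $P$ and is
holomorphic there. Applying (a) to $h\chi_P$, we obtain $\bar\partial\cb h=\partial h$
inside $P$, and thus on $\cc$. The form $\cb h\,dz+h\,d\bar z$ is therefore closed, so
it equals $df$ for some $f\in W^{1,1}_{\rm loc}(\cc)$. By (b), $|Df|\in X$.

For any $f$ as in the statement, $F:=\partial f-\cb h$ lies in $X$ and satisfies
$\bar\partial F=0$. So $F$ is entire, and the mean value property gives
$|F(z)|\ls\av{|F|}{Q(z,r)}\ls w(Q(z,r))^{-1/q}\|F\|_X$. Letting $r\to\infty$ shows that
$F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bel}]
By Lemma \ref{l-pot}, equation \eqref{e-bel} is equivalent to $(I-b\cb)h=g$ for
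$h=\bar\partial f\in X$. Moreover, $h$ determines $f$ up to a constant, and
$\||Df|\|_X\ls\|h\|_X$. So it suffices to prove that $I-b\cb$ is invertible on $X$.

Multiplication by $b^N$ maps $X$ into $L^s(\cc)$. Hence (a) and (b) give
$\|\cb^Nb^N\|\ls N^2\|b\|^N_{L^\infty}$, and we can fix $N$ with $\|\cb^Nb^N\|<1$. Let
$t\in[0,1]$. By Theorem \ref{t-cpt}(i), $b$ and $\cb$ commute modulo compact operators.
Thus $I-(tb\cb)^N$ is a compact perturbation of the invertible operator
$I-t^N\cb^Nb^N$, and so it is Fredholm. It is also the product, in either order, of
$I-tb\cb$ and $\sum_{k=0}^{N-1}(tb\cb)^k$. Therefore $I-tb\cb$ is Fredholm for every
$t\in[0,1]$, and continuity of the index shows that $I-b\cb$ has index zero.

Finally, if $h\in X$ and $h=b\cb h$, then $h$ has compact support. So $h\in L^s(\cc)$,
and $h=0$ by (c). Being injective and of index zero, $I-b\cb$ is invertible on $X$.
\end{proof}

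\end{document}
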